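\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\br}{\operatorname{Br}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gmx}{G\backslash X}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\rr}{\mathbf r}
\newcommand{\so}{\mathbf s}

\begin{document}

\title[Brauer groups of commuting actions]{When the equivariant Brauer groups of commuting actions are isomorphic}
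\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the actions of a locally compact group $G$ on a space $X$ for which pull-back identifies $\br_H(\gmx)$ with $\br_{G\times H}(X)$ for every commuting action of a group $H$, and does so on every closed invariant subset. These actions need be neither free nor proper, and whenever two of them commute, $\br_H(\gmx)\cong\br_G(X/H)$. A proper action qualifies exactly when $H^1(G_x,\T)=H^2(G_x,\T)=0$ for all $x$, and a free action exactly when it is proper.
\end{abstract}

\maketitle

Kumjian, Raeburn and Williams \cite{krw} proved that commuting free and proper actions of locally compact groups $G$ and $H$ on a space $X$ give rise to an isomorphism $\br_H(\gmx)\cong\br_G(X/H)$ of equivariant Brauer groups. Their theorem was later extended to equivalences of groupoids \cite{kmrw}, and from Brauer groups to Brauer semigroups \cite{hrw,bg}; Tu \cite{tu} showed that it is an instance of the Morita invariance of groupoid cohomology. In all of these results the actions are free and proper. There are imprimitivity theorems for crossed products by non-free actions \cite{be}, but they do not compare Brauer groups. Here we drop both hypotheses, keeping only the requirement that the orbit spaces be Hausdorff, without which the groups are not defined. We find the condition that replaces freeness and properness, and we prove that it is necessary as well as sufficient.

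All groups, groupoids and the spaces on which they act are second countable, locally compact and Hausdorff, and right actions are converted to left actions by inversion when convenient. Recall from \cite{ckrw} that $\br_G(X)$ consists of the Morita equivalence classes over $X$ of systems $(A,\alpha)$, where $A$ is a separable continuous-trace $C^*$-algebra with spectrum $X$ and $\alpha$ is an action of $G$ covering the action on $X$. We write it additively. For a point it is Moore's group $H^2(G,\T)$, while $H^1(G,\T)$ is the group of continuous characters. If $\gmx$ is Hausdorff and $H$ acts on $X$ commuting with $G$, the orbit map $p$ induces a homomorphism
\[
p^*:\br_H(\gmx)\to\br_{G\times H}(X).
\]

\begin{notation}
A sequence is \emph{bounded} if it lies in a compact set. For a function $b$ from a group to $\T$ we put $\delta b(s,t)=b(s)b(t)\overline{b(st)}$. An \emph{asymptotic character} of the stabilizers of a $G$-space $X$ consists of a convergent sequence $(x_n)$ in $X$ and Borel functions $b_n:G_{x_n}\to\T$ such that
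\[
\delta b_n(s_n,t_n)\to1\quad\text{for all bounded sequences } s_n,t_n\in G_{x_n}.
\]
It is \emph{trivial} if $b_n(s_n)\to1$ for all bounded sequences $s_n\in G_{x_n}$. Both conditions express uniform convergence on compact sets, so they pass to subsequences. We call the action \emph{admissible} if
\begin{enumerate}
\item[(A1)] for each compact $K\subset X$ there is a compact $C\subset G$ such that $Gx\cap K\subset Cx$ for all $x\in K$;
\item[(A2)] every asymptotic character of the stabilizers is trivial;
\item[(A3)] $H^2(G_x,\T)=0$ for all $x\in X$.
\end{enumerate}
\end{notation}

Condition (A1) is properness modulo the stabilizers, and is a relative of the wandering condition in \cite{w81}. It makes the orbit relation closed, so that $\gmx$ is Hausdorff. Condition (A2) is a locally uniform version of $H^1(G_x,\T)=0$, which it implies (take constant sequences). A free action is admissible if and only if it is proper. For proper actions and for discrete groups, (A2) has a simple algebraic form (Corollaries \ref{cor:proper} and~\ref{cor:discrete}). Our main results are the following two theorems.

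\begin{thm}\label{thm:sym}
Suppose that $X$ carries commuting admissible actions of $G$ on the left and $H$ on the right, with orbit maps $p$ and $q$. Then there is a unique isomorphism
\[
\Theta:\br_H(\gmx)\to\br_G(X/H)
\]
such that $q^*\circ\Theta=p^*$. If both actions are free and proper, $\Theta$ is the isomorphism of \cite[Theorem~1]{krw}.
\end{thm}

\begin{thm}\label{thm:iff}
Let $X$ be a $G$-space such that $\gmx$ is Hausdorff. The following are equivalent.
\begin{enumerate}
\item[(a)] The action is admissible.
\item[(b)] For every closed invariant set $F\subset X$, and every action of a group $H$ on $F$ commuting with $G$, the map $p^*:\br_H(G\backslash F)\to\br_{G\times H}(F)$ is an isomorphism.
\item[(c)] $\br_{G\times\Z}(F)=0$, where $\Z$ acts trivially, for every closed invariant set $F\subset X$ such that $G\backslash F$ is a point or is homeomorphic to $\Nb=\mathbb N\cup\{\infty\}$.
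\end{enumerate}
\end{thm}

Some uniformity such as that in (b) is needed for a converse, because two particular Brauer groups can agree by accident: the action of $\T$ on a point is not admissible, yet $H^2(\T,\T)=0$.

The idea of passing through $\br_{G\times H}(X)$ comes from \cite{krw}. There $p^*$ is inverted by taking crossed products, which is no longer possible when there are stabilizers. We instead represent Brauer classes by twists, as in \cite{kmrw}, and divide a twist by a splitting over the stabilizers. This is the usual way to descend a central extension. The difficulty here is that the stabilizers may jump and need not be compact, and there are no slices. For the converse, we construct a nonzero Brauer class from any failure of (A1), (A2) or (A3).

The closest earlier work on non-free actions that we know of is in algebraic geometry. Meier \cite{meier} and Achenjang \cite{ach} compare the Brauer group of a tame stack with that of its coarse space through the cohomology of the finite stabilizers, using the Leray spectral sequence. For compact Lie groups acting on manifolds, the implication (a)$\Rightarrow$(b) is also accessible by that spectral sequence, since the Brauer group is then third equivariant cohomology \cite{as}.

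\begin{notation}
For a groupoid $\cG$ with a Haar system, and with range and source maps $\rr$ and $\so$, let $\br(\cG)$ be the Brauer group of \cite{kmrw}. It is contravariant for continuous homomorphisms, and $\br(G\ltimes X)=\br_G(X)$. A \emph{twist} over $\cG$ is a central groupoid extension $E$ of $\cG$ by $\cG^{(0)}\times\T$ which is a principal $\T$-bundle over $\cG$. When a twist acts on a Hilbert bundle over $\cG^{(0)}$, we require the action to be continuous and unitary, with $\T$ acting by scalar multiplication. We use two known facts.
\begin{enumerate}
\item[(B1)] Let $Z\to\cG^{(0)}$ be a continuous open surjection. The blow-up $\cG[Z]=Z\times_{\cG^{(0)}}\cG\times_{\cG^{(0)}}Z$ has a Haar system \cite[Theorem~2.1]{w16}, and pull-back along $\cG[Z]\to\cG$ is an isomorphism of Brauer groups. (This is \cite[Theorem~4.1]{kmrw}, applied to the graph of the projection.)
\item[(B2)] Every twist $E$ acts on a Hilbert bundle $\cV$ with nonzero fibres, and the class $[E]\in\br(\cG)$ of the bundle of compact operators on $\cV$ depends only on $E$. It is therefore compatible with pull-backs. Every class whose Dixmier--Douady invariant on $\cG^{(0)}$ vanishes has the form $[E]$, and $[E]=0$ if and only if $E$ acts on a line bundle \cite[\S\S7--8]{kmrw}.
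\end{enumerate}
A continuous map is \emph{compact-covering} if each compact subset of the target is the image of a compact set. For our spaces, this implies that every convergent sequence in the target has a subsequence which lifts to a convergent sequence. In particular, the map is a quotient map.
\end{notation}

For the next three results, $\cG$ and $\cQ$ are groupoids with Haar systems and a common unit space $X$, and $\phi:\cG\to\cQ$ is a compact-covering homomorphism which is the identity on $X$. Its kernel $\cS=\phi^{-1}(X)$ is a closed bundle of groups $S_x$, whose projection to $X$ need not be open. Asymptotic characters of $\cS$ are defined as above, with $S_x$ in place of $G_x$. We write $\gamma\in\cG$ for the image of an element $\tilde\gamma$ of a twist.

\begin{lem}\label{lem:cont}
Suppose that every asymptotic character of $\cS$ is trivial, and let $E$ be a twist over $\cG$ which splits over each $S_x$. Then there is a continuous splitting $\sigma:\cS\to E$ such that
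\begin{equation}\label{eq:inv}
\tilde\gamma\,\sigma(t)\,\tilde\gamma^{-1}=\sigma(\gamma t\gamma^{-1})\qquad\text{for }\tilde\gamma\in E,\ t\in S_{\so(\gamma)}.
\end{equation}
\end{lem}

\begin{proof}
Since $S_x$ has no nontrivial characters, the splitting over $S_x$ is unique. These splittings together define $\sigma$, and uniqueness gives \eqref{eq:inv}. To prove continuity, suppose that $t_n\to t$ in $\cS$, with $t_n\in S_{x_n}$ and $t\in S_x$.

View $\sigma|_{S_x}$ as a unit section, over the closed set $S_x$, of the line bundle associated with $E\to\cG$. Extend it to a continuous section over $\cG$, and normalize the extension on the open set where it does not vanish. Using any Borel section on the complement, we obtain a Borel section $\kappa:\cG\to E$ which is continuous near $S_x$ and equals $\sigma$ on $S_x$. Define Borel functions $b_n:S_{x_n}\to\T$ by $\sigma=b_n\kappa$. Then
\[
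\kappa(uv)=\delta b_n(u,v)\,\kappa(u)\kappa(v)\qquad\text{for }u,v\in S_{x_n}.
\]
If $u_n,v_n\in S_{x_n}$ are bounded, all their cluster points lie in $S_x$, where $\kappa$ is continuous and multiplicative. Hence $\delta b_n(u_n,v_n)\to1$. So $(b_n)$ is an asymptotic character, and is trivial. Thus $\sigma(t_n)=b_n(t_n)\kappa(t_n)\to\kappa(t)=\sigma(t)$.
\end{proof}

\begin{lem}\label{lem:desc}
If a twist $E$ over $\cG$ has a continuous splitting $\sigma$ over $\cS$ satisfying \eqref{eq:inv}, then $E\cong\phi^*D$ for a twist $D$ over $\cQ$.
\end{lem}

\begin{proof}
The set $\sigma(\cS)$ is a closed normal subgroupoid of $E$, so congruence modulo $\sigma(\cS)$ is a closed equivalence relation $\sim$ on $E$. Give $D=E/\sigma(\cS)$ the quotient topology, and let $\pi:E\to D$ be the quotient map. Algebraically, $D$ is a central extension of $\cQ$ by $X\times\T$, and $D\to\cQ$ is continuous. Because $\pi$ need not be open, the topological properties of $D$ require an argument.

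Let $V\subset\cQ$ be compact, and choose a compact $C\subset\cG$ with $\phi(C)=V$. The space $D_V=(E|_C)/{\sim}$ is compact and metrizable, and as a set it is $D|_V$. We claim that $\pi:E|_{\phi^{-1}(V)}\to D_V$ is continuous. If $e_n\to e$ in the domain, choose $e_n'\in E|_C$ with $e_n'\sim e_n$. Every cluster point of $(e_n')$ is equivalent to $e$, so $\pi(e_n)=\pi(e'_n)\to\pi(e)$ in $D_V$, as claimed. This map is a quotient map, because its restriction to $E|_C$ is one. Its domain is closed and saturated in $E$, so the topology of $D_V$ is the relative topology from $D$.

Taking for $V$ compact neighbourhoods in $\cQ$, we see that $D$ is second countable, locally compact and Hausdorff, that $D\to\cQ$ is proper, and that $\pi$ is compact-covering. A convergent sequence of composable pairs in $D$ therefore has a subsequence which lifts to a convergent sequence of pairs in $E$. The lifts are composable because $\pi$ is the identity on $X$. It follows that multiplication in $D$ is continuous, and the same argument applies to inversion and to the action of $\T$. This action is free, so $D\to D/\T$ is a principal bundle \cite{gleason}. The continuous proper bijection $D/\T\to\cQ$ is a homeomorphism. Thus $D$ is a twist, and $\tilde\gamma\mapsto(\gamma,\pi(\tilde\gamma))$ is an isomorphism of $E$ onto $\phi^*D$.
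\end{proof}

\begin{prop}\label{prop:exact}
If every asymptotic character of $\cS$ is trivial, then the sequence
\[
0\longrightarrow\br(\cQ)\xrightarrow{\ \phi^*\ }\br(\cG)\xrightarrow{\ \mathrm{res}\ }\prod_{x\in X}H^2(S_x,\T)
\]
is exact, where $\mathrm{res}$ is given by restriction to the groups $S_x$.
\end{prop}

\begin{proof}
Clearly $\mathrm{res}\circ\phi^*=0$. Given a class in $\br(\cQ)$ or $\br(\cG)$, choose a countable open cover of $X$ on whose members its Dixmier--Douady invariant vanishes, and let $Z$ be the disjoint union of the cover. The homomorphism $\cG[Z]\to\cQ[Z]$ is again compact-covering. Its kernel is the pull-back of $\cS$ to $Z$, so its asymptotic characters are trivial. By (B1) and (B2), we may therefore assume that the given class comes from a twist.

Suppose that $D$ is a twist over $\cQ$ and $[\phi^*D]=0$. Then $\phi^*D$ acts on a line bundle $L$ over $X$. The kernel of $\phi^*D\to D$ is a copy of $\cS$. Each $S_x$ acts on $L_x$ by a character, and hence trivially. So the action factors through $D$. The resulting action is continuous, because $\phi^*D\to D$ is compact-covering. Hence $[D]=0$.

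Suppose that $E$ is a twist over $\cG$ and $\mathrm{res}[E]=0$. Then $E$ splits over each $S_x$, and Lemmas \ref{lem:cont} and~\ref{lem:desc} show that $[E]$ is in the range of $\phi^*$.
\end{proof}

\begin{cor}\label{cor:normal}
Suppose that a group $L$ acts on $X$, and that $G$ is a closed normal subgroup of $L$ whose action satisfies \textup{(A1)} and \textup{(A2)}. Then
\[
0\longrightarrow\br_{L/G}(\gmx)\xrightarrow{\ p^*\ }\br_L(X)\longrightarrow\prod_{x\in X}H^2(G_x,\T)
\]
is exact. If the action of $G$ is admissible, then $p^*$ is an isomorphism.
\end{cor}

\begin{proof}
Let $\cG=L\ltimes X$, and let $\cQ$ be the blow-up of $(L/G)\ltimes(\gmx)$ along the open map $p$. Thus
\[
\cQ=\{(y,lG,x):y\in Glx\},
\]
and $\phi(l,x)=(lx,lG,x)$ is a homomorphism whose kernel is the bundle of stabilizers $G_x$. A compact subset of $\cQ$ consists of triples $(y,lG,x)$ with $x,y\in K$ and $l\in C_0$, for some compact sets $K\subset X$ and $C_0\subset L$. Let $C$ be given by (A1) for $K\cup C_0K$. Then $y=clx$ for some $c\in C$, and $(y,lG,x)=\phi(cl,x)$. So $\phi$ is compact-covering, and the result follows from Proposition~\ref{prop:exact} and (B1).
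\end{proof}

We turn to the converse. From now on $\gmx$ is Hausdorff. Then orbits are closed, and each map $G/G_x\to Gx$ is a homeomorphism. We fix a continuous, symmetric, subadditive function $|\cdot|:G\to[0,\infty)$ with $|e|=0$ whose closed balls are compact \cite{struble}. The first lemma explains the presence of $\Z$ in Theorem~\ref{thm:iff}(c).

\begin{lem}\label{lem:Z}
Let $F$ be a $G$-space with $\br_{G\times\Z}(F)=0$, where $\Z$ acts trivially. Then $\br_G(F)=0$, and every continuous homomorphism $c:G\ltimes F\to\T$ has the form $c(g,z)=u(gz)\overline{u(z)}$ for some $u\in C(F,\T)$.
\end{lem}

\begin{proof}
The first assertion holds because $G\ltimes F$ is a retract of $(G\ltimes F)\times\Z$. For the second, make $\T\times(G\ltimes F)\times\Z$ into a twist by setting
\[
(\lambda,\gamma,k)(\mu,\eta,l)=(\lambda\mu\,c(\eta)^k,\gamma\eta,k+l).
\]
By (B2) this twist acts on a line bundle over $F$. The element $v_z=(1,z,1)$ acts on the fibre over $z$ by a scalar $u(z)$ which depends continuously on $z$. Since $v_{\rr(\gamma)}(1,\gamma,0)=c(\gamma)(1,\gamma,0)v_{\so(\gamma)}$, we have $u(\rr(\gamma))=c(\gamma)u(\so(\gamma))$.
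\end{proof}

The next lemma is a familiar application of the open mapping theorem to Moore cohomology; compare \cite{ros}.

\begin{lem}\label{lem:one}
Suppose that $H^1(S,\T)=H^2(S,\T)=0$, and that $b_n:S\to\T$ are Borel functions such that $\delta b_n\to1$ uniformly on compact sets. Then $b_n\to1$ uniformly on compact sets.
\end{lem}

\begin{proof}
Let $U(S^k)$ be the Polish group of Borel maps $S^k\to\T$ modulo equality almost everywhere, with the topology of local convergence in measure. The coboundary maps between these groups are continuous, and the resulting complex computes $H^*(S,\T)$ \cite[Theorem~5]{moore}. So $\delta$ is a continuous bijective homomorphism of $U(S)$ onto the closed subgroup of cocycles in $U(S^2)$, and is therefore a homeomorphism. Hence $b_n\to1$ locally in measure. Now integrate the inequality
\[
|b_n(s)-1|\le|\delta b_n(s,t)-1|+|b_n(st)-1|+|b_n(t)-1|
\]
over $t$ in a compact neighbourhood $V$ of $e$, using left Haar measure. For $s$ in a compact set $C$, the middle term contributes at most $\int_{CV}|b_n-1|$. So all three integrals tend to $0$ uniformly for $s\in C$.
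\end{proof}

\begin{notation}
In the next two results, $x_n\to x_\infty$ in $X$ and the orbits $Gx_n$, $n\in\Nb$, are distinct. Their union $F$ is then closed, $G\backslash F\cong\Nb$, and $Gx_n$ is open and closed in $F$ for finite $n$. We write $S_n=G_{x_n}$ and
\[
\cS=\{(t,n)\in G\times\Nb:t\in S_n\},
\]
which is closed in $G\times\Nb$. The algebra of compact operators on $L^2(G)$ is denoted by $\K$.
\end{notation}

\begin{lem}\label{lem:ind}
Suppose that \textup{(A1)} holds, and that $\theta^n:S_n\to\Aut\K$, $n\in\Nb$, are actions such that $(t,n)\mapsto\theta^n_t(a)$ is continuous on $\cS$ for each $a\in\K$. Then there is a system $(A,\alpha)$ defining a class in $\br_G(F)$ whose bundle restricts on $\{x_n:n\in\Nb\}$ to $\Nb\times\K$, with $S_n$ acting on the $n$th fibre by $\theta^n$.
\end{lem}

\begin{proof}
By (A1), the map $\varpi:G\times\Nb\to F$ given by $\varpi(h,n)=hx_n$ is compact-covering. Let $A$ be the $C^*$-algebra of continuous functions $f:G\times\Nb\to\K$ such that
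\begin{equation}\label{eq:ind}
f(ht,n)=(\theta^n_t)^{-1}\bigl(f(h,n)\bigr)\qquad\text{for }t\in S_n,
\end{equation}
and such that the function $hx_n\mapsto\|f(h,n)\|$ vanishes at infinity on $F$. This function is continuous because $\varpi$ is a quotient map. So $A$ is a continuous $C_0(F)$-algebra, whose fibre over $hx_n$ is the range of evaluation at $(h,n)$. Put $\alpha_g(f)(h,n)=f(g^{-1}h,n)$. The elements with compact support in $F$ are dense in $A$, and those supported in a fixed compact set are normed by their restrictions to a fixed compact subset of $G\times\Nb$. Hence $A$ is separable and $\alpha$ is strongly continuous.

We claim that each evaluation maps $A$ onto $\K$. For finite $n$ this holds because the induced algebra $\Ind_{S_n}^G(\K,\theta^n)$ is a direct summand of $A$. For $n=\infty$, it suffices to show that, given $a\in\Ind_{S_\infty}^G(\K,\theta^\infty)$ and $\psi\in C_c(F)$, there is $f\in A$ with $f(h,\infty)=\psi(hx_\infty)a(h)$ for all $h$.

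Choose a compact $C\subset G$ with $\supp\psi\subset\varpi(C\times\Nb)$, and a nonnegative $\chi\in C_c(G)$ which is positive on $C$. When $hx_n\in\supp\psi$, the coset $hS_n$ meets $C$, and we define
\[
f(h,n)=\psi(hx_n)\,\frac{\int_{S_n}\chi(ht)\,\theta^n_t\bigl(a(ht)\bigr)\,dt}{\int_{S_n}\chi(ht)\,dt},
\]
using any left Haar measure on $S_n$. Otherwise we put $f(h,n)=0$. Then $f$ satisfies \eqref{eq:ind} and is continuous in $h$ for each $n$. It has the required values at $n=\infty$, because $\theta^\infty_t(a(ht))=a(h)$.

It remains to check continuity along a sequence $(h_k,n_k)\to(h,\infty)$. Any sequence $t_k\in S_{n_k}$ with $h_kt_k\in\supp\chi$ is bounded, and each of its cluster points $t$ lies in $S_\infty$. Along a subsequence converging to $t$,
\[
\theta^{n_k}_{t_k}\bigl(a(h_kt_k)\bigr)\to\theta^\infty_t\bigl(a(ht)\bigr)=a(h).
\]
So the functions being averaged converge uniformly to the constant $a(h)$, and $f(h_k,n_k)\to f(h,\infty)$. This proves the claim, and shows that $A$ has spectrum $F$.

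Given $(h,n)$, choose a self-adjoint $f\in A$ such that $f(h,n)$ is a rank-one projection. The set on which $f$ is at distance less than $1/4$ from some rank-one projection is open and $\varpi$-saturated, so its image is a neighbourhood of $hx_n$. Functional calculus gives an element of $A$ which is a rank-one projection throughout this neighbourhood. Thus $A$ has continuous trace. Finally, $f\mapsto f(e,\cdot)$ trivializes the bundle over $\{x_n:n\in\Nb\}$, and $\alpha_t(f)(e,n)=\theta^n_t(f(e,n))$ for $t\in S_n$.
\end{proof}

\begin{prop}\label{prop:class}
Suppose that \textup{(A1)} holds, that $H^1(S_n,\T)=0$ for all $n\in\Nb$, and that there is a nontrivial asymptotic character $b_n:S_n\to\T$, $n\in\mathbb N$. Then $\br_G(F)\ne0$.
\end{prop}

\begin{proof}
For finite $n$, choose a Borel section $c_n:G/S_n\to G$ with $|c_n(gS_n)|\le|g|+1$ for all $g$. To obtain one, take a Borel section of the quotient map on each compact ball of integer radius, and use for each coset the smallest such ball which meets it. Put
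\[
\tau_n(g)=c_n(gS_n)^{-1}g\in S_n.
\]
Then $\tau_n(gt)=\tau_n(g)t$ for $t\in S_n$, and $|\tau_n(g)|\le2|g|+1$.

Let $\rho$ be the right regular representation of $G$, and let $M_n$ be the unitary on $L^2(G)$ given by multiplication by $b_n\circ\tau_n$. Define unitary representations of the stabilizers by
\[
u^n_t=M_n\rho_tM_n^*\quad(t\in S_n),\qquad u^\infty_t=\rho_t\quad(t\in S_\infty).
\]
For finite $n$ and $\xi\in L^2(G)$ we have
\[
\bigl(b_n(t)u^n_t\xi\bigr)(g)=\delta b_n\bigl(\tau_n(g),t\bigr)\,(\rho_t\xi)(g).
\]
For fixed $g$ the sequence $(\tau_n(g))$ is bounded. So the dominated convergence theorem shows that
\begin{equation}\label{eq:conv}
b_{n_k}(t_k)\,u^{n_k}_{t_k}\to\rho_t\quad\text{strongly}
\end{equation}
whenever $(t_k,n_k)\to(t,\infty)$ in $\cS$ with all $n_k$ finite. The scalars disappear on passing to $\theta^n=\Ad u^n$, so these actions satisfy the hypothesis of Lemma~\ref{lem:ind}. Let $(A,\alpha)$ be the resulting system.

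Suppose that $[A,\alpha]=0$. An equivariant imprimitivity bimodule between $A$ and $C_0(F)$ is the space of sections of a Hilbert bundle $\cV$ over $F$ with a continuous unitary action of $G$. It identifies the bundle of $A$ equivariantly with the compact operators on $\cV$. The action of $S_n$ on $\cV_{x_n}$ thus gives a representation $w^n$ of $S_n$ by unitary multipliers of the fibre $\K$, with $\Ad w^n=\theta^n$. The map $(t,n)\mapsto w^n_ta$ is continuous on $\cS$ for each $a\in\K$, as one sees by approximating $a$ by sums of rank-one operators formed from sections of $\cV$.

Now $w^n$ and $u^n$ differ by a character of $S_n$, so they are equal. Hence $u^{n_k}_{t_k}\to\rho_t$ strongly in the situation of \eqref{eq:conv}, and therefore $b_{n_k}(t_k)\to1$. Since bounded sequences have convergent subsequences, $(b_n)$ is trivial. This contradiction shows that $[A,\alpha]\neq0$.
\end{proof}

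\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Admissibility passes to closed invariant subsets, so (a)$\Rightarrow$(b) is Corollary~\ref{cor:normal} with $L=G\times H$.

For (b)$\Rightarrow$(c), we need $\br_\Z(Y)=0$ when $\Z$ acts trivially and $Y$ is a point or $\Nb$. Dixmier--Douady classes and circle bundles on $Y$ are trivial. So every class comes from a twist over $Y\times\Z$, and this twist has a continuous section $v$ over $Y\times\{1\}$. Then $(y,k)\mapsto v(y)^k$ is a splitting, and the class is zero.

Now assume (c). For $x\in X$, the theorem of \cite{krw} gives
\[
H^2(G_x\times\Z,\T)\cong\br_{G\times\Z}(G/G_x)=0.
\]
Lemma~\ref{lem:Z}, applied to the action of $G_x$ on a point, shows that $H^1(G_x,\T)=H^2(G_x,\T)=0$. In particular (A3) holds.

We use the following dichotomy for both remaining conditions. If $x_n\to x_\infty$, then after passing to a subsequence, either every $x_n$ lies in $Gx_\infty$, or the orbits $Gx_n$, $n\in\Nb$, are distinct. In the second case their union $F$ satisfies $\br_{G\times\Z}(F)=0$. For the first case, note that each compact subset of $Gx_\infty$ lies in $Cx_\infty$ for some compact $C\subset G$.

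Suppose that (A1) fails. Then there are a compact set $K$ and points $x_n\in K$ and $y_n\in K\cap Gx_n$ such that
\[
d_n:=\ell_n(y_n)\ge n,\qquad\text{where }\ \ell_n(z)=\inf\{|g|:gx_n=z\}\ \text{ for }z\in Gx_n.
\]
We may assume that $x_n\to x_\infty$ and $y_n\to y_\infty$, and then $y_\infty\in Gx_\infty$ because $\gmx$ is Hausdorff. In the first case of the dichotomy, $x_n,y_n\in Cx_\infty$ for a compact set $C$, and $(d_n)$ would be bounded. So we are in the second case. Define $f:F\to[0,1]$ by
\[
f=\min(1,\ell_n/d_n)\ \text{ on }Gx_n,\qquad f=0\ \text{ on }Gx_\infty.
\]
For $z\in Gx_n$ we have $|f(gz)-f(z)|\le|g|/d_n$. This shows that $f$ is continuous on each orbit. It also shows that the homomorphism
\[
c(g,z)=e^{i(f(gz)-f(z))}
\]
is continuous at the points of $G\times Gx_\infty$, and hence on all of $G\ltimes F$. By Lemma~\ref{lem:Z}, $c(g,z)=u(gz)\overline{u(z)}$ for some $u\in C(F,\T)$. Then $u(y_n)\overline{u(x_n)}=e^{i}$ for all finite $n$, whereas $u(y_\infty)=u(x_\infty)$. This contradicts the continuity of $u$, so (A1) holds.

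Finally, suppose that $(x_n,b_n)$ is a nontrivial asymptotic character. After passing to a subsequence, there is a bounded sequence $s_n\in G_{x_n}$ with $b_n(s_n)\to\zeta\ne1$, so every further subsequence is nontrivial too. In the first case of the dichotomy, $x_n=g_nx_\infty$ with $(g_n)$ bounded, and the functions $s\mapsto b_n(g_nsg_n^{-1})$ on $G_{x_\infty}$ contradict Lemma~\ref{lem:one}. In the second case, Proposition~\ref{prop:class} gives $\br_G(F)\neq0$, contradicting Lemma~\ref{lem:Z}. So (A2) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By Theorem~\ref{thm:iff}, both $p^*$ and $q^*$ are isomorphisms onto $\br_{G\times H}(X)$, so $\Theta=(q^*)^{-1}\circ p^*$ is the only possibility and has the required properties. For free and proper actions, this composition is how the isomorphism of \cite{krw} is defined.
\end{proof}

\begin{remark}
The converse can also be put in symmetric form. If the $G$-space $X$ is not admissible, let $F$ be a set for which (c) fails. Let $G'=G\times\Z$ act on $X'=F\times\Z$, and let $H=\Z$ act on $X'$ by translation in the second factor. The action of $G'$ has the same orbit space and stabilizers as that of $G$ on $F$, and the action of $H$ is free and proper. But $\br_H(G'\backslash X')=0$, while $\br_{G'}(X'/H)=\br_{G\times\Z}(F)\ne0$.
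\end{remark}

\begin{remark}
Theorem~\ref{thm:sym} remains true for commuting actions of groupoids $G$ and $H$ with Haar systems, with admissibility defined in the same words. Indeed, the proof of Corollary~\ref{cor:normal} shows that the homomorphism
\[
G\ltimes X\rtimes H\to\bigl((\gmx)\rtimes H\bigr)[X]
\]
is compact-covering, with kernel the stabilizer bundle of $G$, so Proposition~\ref{prop:exact} and (B1) apply. When $X$ is a $(G,H)$-equivalence, this reduces to the invariance theorem of \cite{kmrw}, which we used in (B1).
\end{remark}

\begin{remark}
In \cite{krw} it is also shown that $A\rtimes_\alpha G$ and $B\rtimes_\beta H$ are Morita equivalent when $\Theta[B,\beta]=[A,\alpha]$. This part of their theorem does not extend: take $X$ to be a point, $G=SU(2)$ and $H$ trivial.

For proper actions, it is true that both crossed products are Morita equivalent to ideals in the single algebra $p^*B\rtimes(G\times H)$. To see this, recall that $C_c(X)$ completes to an imprimitivity bimodule between an ideal of $C_0(X)\rtimes G$ and $C_0(\gmx)$ \cite{rieffel}, on which $H$ acts by translation. Tensor it with $B$ over $\gmx$ and take crossed products by $H$ \cite{combes}. This proves the assertion for $B\rtimes_\beta H$. The assertion for $A\rtimes_\alpha G$ follows by symmetry, since $q^*A$ and $p^*B$ are equivariantly Morita equivalent.
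\end{remark}

We end by making admissibility explicit for two classes of actions. The averaging argument used for the first is standard in the theory of approximate representations \cite{kazhdan}.

\begin{cor}\label{cor:proper}
A proper action is admissible if and only if
\[
H^1(G_x,\T)=H^2(G_x,\T)=0\quad\text{for all }x\in X.
\]
Hence $\br_H(\gmx)\cong\br_G(X/H)$ for any commuting proper actions whose stabilizers have this property.
\end{cor}

\begin{proof}
Proper actions satisfy (A1), so we only have to deduce (A2) from the vanishing of the groups $H^1(G_x,\T)$. Let $(x_n,b_n)$ be an asymptotic character. By properness, the compact groups $G_{x_n}$ all lie in one compact set. Hence $\delta b_n=e^{i\omega_n}$, where $\omega_n$ is real and Borel and $\|\omega_n\|_\infty\to0$. The expression
\[
\omega_n(s,t)+\omega_n(st,r)-\omega_n(t,r)-\omega_n(s,tr)
\]
takes values in $2\pi\Z$, so it vanishes once $\|\omega_n\|_\infty<\pi/2$. Integrating over $r\in G_{x_n}$ with respect to normalized Haar measure gives
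\[
\omega_n(s,t)=a_n(s)+a_n(t)-a_n(st),\qquad\text{where }a_n(s)=\int\omega_n(s,r)\,dr.
\]
Thus $b_ne^{-ia_n}$ is a Borel homomorphism. It is therefore continuous, and so equals $1$. It follows that $\|b_n-1\|_\infty\le\|\omega_n\|_\infty\to0$.
\end{proof}

The stabilizers allowed here include all simply connected compact Lie groups, and all finite perfect groups with trivial Schur multiplier. For example, let $X$ be any locally closed set of complex $m\times n$ matrices which is invariant under multiplication by $G=SU(m)$ on the left and $H=SU(n)$ on the right. The stabilizers are trivial or are special unitary groups, jumping with the rank, and Corollary~\ref{cor:proper} applies.

\begin{cor}\label{cor:discrete}
An action of a countable discrete group $G$ is admissible if and only if it satisfies \textup{(A1)}, every stabilizer has trivial Schur multiplier, and every limit of stabilizers is perfect. Here a limit of stabilizers is a subgroup whose characteristic function is the pointwise limit of those of $G_{x_n}$, for some convergent sequence $(x_n)$.
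\end{cor}

\begin{proof}
Since $H^2(G_x,\T)$ is the dual of the Schur multiplier $H_2(G_x,\Z)$, only (A2) needs discussion. If a limit $S=\lim G_{x_n}$ is not perfect, it has a nontrivial character. Extend this character by $1$ to a function on $G$, and restrict it to each $G_{x_n}$. Bounded sequences in $G$ take finitely many values, so a bounded sequence $s_n\in G_{x_n}$ eventually lies in $S$. We therefore obtain a nontrivial asymptotic character.

Conversely, let $(x_n,b_n)$ be a nontrivial asymptotic character. After passing to a subsequence, there is an $s$ in every $G_{x_n}$ with $b_n(s)\to\zeta\ne1$. By a diagonal argument, we may also assume that $G_{x_n}$ converges to a subgroup $S$ and that $b_n$ converges pointwise on $S$. The limit is a character of $S$ with value $\zeta$ at $s$, so $S$ is not perfect.
\end{proof}

\begin{example}
In general (A2) cannot be replaced by the vanishing of $H^1(G_x,\T)$, even when all the stabilizers are finite and isomorphic. The group $SL_2(\mathbb F_5)$ is perfect, has trivial Schur multiplier, and has centre of order two. Let $G$ be the quotient of the direct sum of copies $P_n$, $n\in\Nb$, of this group obtained by identifying all their centres with a single group $W$. Let $X=\bigsqcup_{n\in\Nb}G/P_n$. Declare the points of $G/P_n$ to be isolated for finite $n$, and take the sets
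\[
\{gaP_n:a\in P_\infty,\ N\le n\le\infty\},\qquad N\in\mathbb N,
\]
as basic neighbourhoods of $gP_\infty$. These sets are compact, and $X$ is Hausdorff because $P_\infty P_m\cap P_\infty P_n=P_\infty$ for $m\ne n$.

A compact subset of $X$ is contained in $\{gaP_n:g\in R,\ a\in P_\infty,\ n\in\Nb\}$ for a finite set $R\subset G$, so (A1) holds with $C=RP_\infty R^{-1}$. Every stabilizer is one of the groups $P_n$. However, the points $eP_n$ converge to $eP_\infty$, and their stabilizers converge to $W$, which is not perfect. By the proof of Corollary~\ref{cor:discrete} and Proposition~\ref{prop:class}, $\br_G(X)\ne0$, although $\br(\gmx)=\br(\Nb)=0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ach} N. Achenjang, \emph{On Brauer groups of tame stacks}, arXiv:2410.06217.

\bibitem{as} M. Atiyah and G. Segal, \emph{Twisted $K$-theory}, Ukr. Math. Bull. \textbf{1} (2004), 291--334.

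\bibitem{bg} J. H. Brown and G. Goehle, \emph{The Brauer semigroup of a groupoid and a symmetric imprimitivity theorem}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1943--1972.

\bibitem{be} A. Buss and S. Echterhoff, \emph{Imprimitivity theorems for weakly proper actions of locally compact groups}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 2412--2457.

\bibitem{combes} F. Combes, \emph{Crossed products and Morita equivalence}, Proc. London Math. Soc. \textbf{49} (1984), 289--306.

\bibitem{ckrw} D. Crocker, A. Kumjian, I. Raeburn and D. P. Williams, \emph{An equivariant Brauer group and actions of groups on $C^*$-algebras}, J. Funct. Anal. \textbf{146} (1997), 151--184.

\bibitem{gleason} A. M. Gleason, \emph{Spaces with a compact Lie group of transformations}, Proc. Amer. Math. Soc. \textbf{1} (1950), 35--43.

\bibitem{hrw} A. an Huef, I. Raeburn and D. P. Williams, \emph{An equivariant Brauer semigroup and the symmetric imprimitivity theorem}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4759--4787.

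\bibitem{kazhdan} D. Kazhdan, \emph{On $\varepsilon$-representations}, Israel J. Math. \textbf{43} (1982), 315--323.

\bibitem{kmrw} A. Kumjian, P. S. Muhly, J. N. Renault and D. P. Williams, \emph{The Brauer group of a locally compact groupoid}, Amer. J. Math. \textbf{120} (1998), 901--954.

\bibitem{krw} A. Kumjian, I. Raeburn and D. P. Williams, \emph{The equivariant Brauer groups of commuting free and proper actions are isomorphic}, Proc. Amer. Math. Soc. \textbf{124} (1996), 809--817.

\bibitem{meier} L. Meier, \emph{Computing Brauer groups via coarse moduli}, draft, 2018.

\bibitem{moore} C. C. Moore, \emph{Group extensions and cohomology for locally compact groups. III}, Trans. Amer. Math. Soc. \textbf{221} (1976), 1--33.

\bibitem{rieffel} M. A. Rieffel, \emph{Proper actions of groups on $C^*$-algebras}, Mappings of operator algebras, Progr. Math. \textbf{84}, Birkh\"auser, 1990, 141--182.

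\bibitem{ros} J. Rosenberg, \emph{Some results on cohomology with Borel cochains, with applications to group actions on operator algebras}, Oper. Theory Adv. Appl. \textbf{17} (1986), 301--330.

\bibitem{struble} R. A. Struble, \emph{Metrics in locally compact groups}, Compositio Math. \textbf{28} (1974), 217--222.

\bibitem{tu} J.-L. Tu, \emph{Groupoid cohomology and extensions}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4721--4747.

\bibitem{w81} D. P. Williams, \emph{Transformation group $C^*$-algebras with continuous trace}, J. Funct. Anal. \textbf{41} (1981), 40--76.

\bibitem{w16} D. P. Williams, \emph{Haar systems on equivalent groupoids}, Proc. Amer. Math. Soc. Ser. B \textbf{3} (2016), 1--8.

\end{thebibliography}

\end{document}
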